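\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\DQ}{{\sf D}(\mathcal{Q})}
\newcommand{\sD}{{\sf D}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\lam}{\lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Flat completeness and Yoneda completeness of ordered fuzzy sets beyond continuous t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

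\begin{abstract}
Li, Lai and Zhang compared flat completeness with Yoneda completeness for ordered fuzzy sets valued in a continuous t-norm, and asked what happens over other quantales, in particular over BL-algebras. We determine when flat completeness implies Yoneda completeness for all divisible quantales, all commutative linearly ordered quantales, and all quantales on $[0,1]$. Over a complete BL-algebra the implication holds if and only if every filter has an idempotent meet, and this can fail. On $[0,1]$ it holds if and only if the multiplication is a continuous t-norm. For all divisible and all prelinear quantales we determine when the converse holds and when the two notions agree. In the divisible case they agree exactly for the {\L}ukasiewicz t-norm, the product t-norm, the finite {\L}ukasiewicz chains and the extended natural numbers.

\medskip
\noindent\emph{Keywords:} quantale, quantaloid, BL-algebra, left continuous t-norm, ordered fuzzy set, forward Cauchy net, flat weight, Yoneda complete, flat complete
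\end{abstract}

\section{Introduction}

Directed completeness of a partially ordered set can be expressed with ideals or with eventually monotone nets. When the order takes values in a quantale $\CQ$, the first description leads to flat completeness \cite{TLZ,Vickers} and the second to Yoneda completeness \cite{FSW,Wagner}. Whether these still agree depends on $\CQ$. This paper is about that dependence for ordered fuzzy sets, that is, for categories enriched in the quantaloid $\DQ$ of diagonals in $\CQ$ \cite{HK,PZ}.

For fuzzy orders on crisp sets, the passage from nets to weights is well understood. Over a commutative integral quantale, the Yoneda limits of a forward Cauchy net are the suprema of the weight it generates \cite{FSW,Wagner}. Lai, Zhang and Zhang \cite{LZZ} proved that all such weights are flat exactly when the quantale is meet continuous. In the other direction, Vickers \cite{Vickers} proved that Yoneda complete generalized metric spaces are flat complete. An account for continuous t-norms can be found in \cite{Zhang}.

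In an ordered fuzzy set the membership degree varies along a net, and these results no longer apply. The closest earlier work is that of Li, Lai and Zhang \cite{LLZ}, who take $\CQ$ to be $[0,1]$ with a continuous t-norm. They prove that Yoneda limits are suprema of generated weights (Theorem 5.9 there) and that flat completeness implies Yoneda completeness (Theorem 6.1). They also prove that the converse, for ordered fuzzy sets with an isolated element, holds precisely for the {\L}ukasiewicz and product t-norms up to isomorphism (Theorem 7.8). Their Question 8.1 asks for which quantales the first two theorems remain true, and specifically whether they hold for all BL-algebras. For frames they leave the first theorem open. The corresponding comparison of Cauchy weights with Cauchy sequences in partial metric spaces is due to Pu and Zhang \cite{PZ} and Hofmann and Stubbe \cite{HS}.

We drop the assumption that $\CQ$ comes from a continuous t-norm and obtain the following.
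\begin{itemize}
\item If $\CQ$ is divisible, or commutative and linearly ordered, each of the two theorems in that question is equivalent to one explicit condition on filtered meets in $\CQ$ (Theorem \ref{FY}). The condition is necessary over every quantale. For commutative divisible quantales it says that every filter has an idempotent meet (Theorem \ref{div}). So both theorems hold for all frames and both fail for a countable complete BL-chain.
\item For an arbitrary quantale on $[0,1]$, flat completeness implies Yoneda completeness if and only if the multiplication is a continuous t-norm (Theorem \ref{interval}). Thus the standing hypothesis of \cite{LLZ} is forced by the conclusion.
\item If $\CQ$ is divisible or prelinear, the converse implication holds if and only if $\CQ$ is linearly ordered and $\DQ$ has no non-trivial idempotent arrows (Theorem \ref{YF}). This covers all complete MTL-algebras, hence all left continuous t-norms. Over the same range we classify the quantales for which the two notions agree (Theorem \ref{both}).
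\end{itemize}
Commutativity is assumed only where it is stated. Two examples show that the criteria for the two implications do not extend to all quantales.

Section 2 fixes the terminology. Section 3 extracts necessary conditions over an arbitrary quantale. Sections 4 and 5 treat the two implications, Section 6 combines them, and the last section records what remains open.

\section{Preliminaries: quantales, diagonals, and completeness}

A \emph{quantale} $\CQ=(Q,\&,1)$ is a complete lattice with a monoid structure whose multiplication preserves joins in each variable. We write $ab$ for $a\&b$, denote the bottom and top by $0$ and $\top$, and assume $0\neq1$. The implications are given by
\[a\leq c\swarrow b\iff ab\leq c\iff b\leq a\searrow c.\]
In the commutative case we write $a\ra c$ for $a\searrow c$. Put $Qa=\{va\mid v\in Q\}$ and $aQ=\{ar\mid r\in Q\}$.

The quantale is \emph{integral} if $1=\top$, \emph{prelinear} if $1\leq(a\searrow b)\vee(b\searrow a)$ for all $a,b$, and \emph{divisible} if $a\leq b$ implies $a\in Qb\cap bQ$. Linearly ordered quantales are prelinear. A divisible quantale is integral and its underlying lattice is a frame \cite[Lemma 2.2]{LLZ}. Complete MTL-algebras are the commutative integral prelinear quantales, and complete BL-algebras are the divisible ones among them. The divisible quantales on $[0,1]$ are the continuous t-norms, and a continuous t-norm with no idempotents besides $0$ and $1$ is isomorphic to the {\L}ukasiewicz or the product t-norm \cite{Hajek,MS}.

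A subset of $Q$ is \emph{filtered} if it is non-empty and downward directed. A \emph{filter} of an integral quantale is a non-empty upper set closed under multiplication. Every filter is filtered.

For a net in $Q$, put $\liminf p_\lam=\bv_\lam\bw_{\mu\geq\lam}p_\mu$ and $\limsup p_\lam=\bw_\lam\bv_{\mu\geq\lam}p_\mu$. The net \emph{order converges} to $a$ if both equal $a$. Since multiplication preserves joins,
\begin{equation}\label{prod}
(\liminf p_\lam)(\liminf q_\lam)\leq\liminf p_\lam q_\lam.
\end{equation}
In a chain, $\liminf p_\lam\geq a$ if and only if, for each $w<a$, eventually $p_\lam>w$.

The quantaloid $\DQ$ has the elements of $Q$ as objects. Its arrows from $a$ to $b$ form the complete lattice $\sD(a,b)=Qa\cap bQ$, whose joins are those of $Q$ and whose top we denote by $\top_{a,b}$. The identity of $a$ is $a$. The composite of $\alpha\in\sD(a,b)$ and $\beta\in\sD(b,c)$ is
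\[\beta\circ\alpha=v\alpha=\beta r\qquad\text{for any $v,r$ with }\beta=vb,\ \alpha=br.\]
If $\CQ$ is integral, then $\top_{a,a}=a$, every arrow from $a$ to $b$ lies below $a\wedge b$, and $\beta\circ\alpha\leq\beta\wedge\alpha$ in $Q$. An idempotent arrow $e=e\circ e\in\sD(b,b)$ is \emph{trivial} if $e=0$ or $e=b$.

An \emph{ordered fuzzy set}, or \emph{$\DQ$-category}, $\bbA$ is a set with types $tx\in Q$ and arrows $\bbA(x,y)\in\sD(tx,ty)$ such that $tx\leq\bbA(x,x)$ and $\bbA(y,z)\circ\bbA(x,y)\leq\bbA(x,z)$. In the integral case $tx=\bbA(x,x)$. An element of type $0$ is \emph{isolated}.

A \emph{weight} of type $a$ is a family $\phi(x)\in\sD(tx,a)$ with $\phi(y)\circ\bbA(x,y)\leq\phi(x)$. A \emph{coweight} of type $b$ is a family $\psi(x)\in\sD(b,tx)$ with $\bbA(x,y)\circ\psi(x)\leq\psi(y)$. Their composite is $\phi\circ\psi=\bv_x\phi(x)\circ\psi(x)$. Meets of coweights of type $b$ are computed pointwise in the lattices $\sD(b,tx)$, and the top one is $x\mapsto\top_{b,tx}$.

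Weights form a $\DQ$-category $\CP\bbA$, in which $\CP\bbA(\phi,\chi)$ is the largest arrow $\delta$ with $\delta\circ\phi\leq\chi$. Coweights form a $\DQ$-category $\CP^\dag\bbA$, in which $\CP^\dag\bbA(\psi,\theta)$ is the largest arrow $\delta$ with $\theta\circ\delta\leq\psi$. The Yoneda lemma says that
\[\CP\bbA(\bbA(-,x),\chi)=\chi(x),\qquad\CP^\dag\bbA(\psi,\bbA(x,-))=\psi(x).\]
A \emph{supremum} of a weight $\phi$ is an element $z$ of the same type with $\bbA(z,y)=\CP\bbA(\phi,\bbA(-,y))$ for all $y$. If every weight has a supremum, $\bbA$ is \emph{cocomplete}. Both $\CP\bbA$ and $\CP^\dag\bbA$ are cocomplete \cite{Stubbe}.

The next two definitions are those used in \cite{LLZ}.

\begin{defn}
A weight $\phi$ of type $a$ is \emph{flat} if, for each $b$, the map $\phi\circ-$ from coweights of type $b$ to $\sD(b,a)$ preserves finite meets, the top included. It is \emph{Cauchy} if there is a coweight $\psi$ of type $a$, its left adjoint, with $a\leq\phi\circ\psi$ and $\psi(y)\circ\phi(x)\leq\bbA(x,y)$ for all $x,y$. We call $\bbA$ \emph{flat complete} (\emph{Cauchy complete}, resp.) if all flat (Cauchy, resp.) weights have suprema.
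\end{defn}

Cauchy weights are flat \cite[Proposition 4.3]{LLZ}. Any isolated element is a supremum of the only weight of type $0$.

\begin{defn}
A net $\{x_\lam\}$ in $\bbA$ is \emph{forward Cauchy of type $a$} if the net $\{\bbA(x_\mu,x_\nu)\}_{\mu\leq\nu}$ order converges to $a$. It is \emph{biCauchy} if this holds with $(\mu,\nu)$ ranging over all pairs. An element $z$ with $\bbA(z,z)=a$ is
\begin{enumerate}[(1)]
\item a \emph{Yoneda limit} of the net if $\bbA(z,y)=\liminf\bbA(x_\lam,y)$ for all $y$;
\item a \emph{bilimit} of the net if $\liminf\bbA(x_\lam,z)=\liminf\bbA(z,x_\lam)=a$.
\end{enumerate}
We call $\bbA$ \emph{Yoneda complete} if all forward Cauchy nets have Yoneda limits, and \emph{bicomplete} if all biCauchy nets have bilimits.
\end{defn}

\section{Diagonally continuous quantales}

\begin{defn}
A quantale $\CQ$ is \emph{diagonally continuous} if:
\begin{enumerate}
\item[(C1)] $\CQ$ is integral;
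\item[(C2)] for each $a$, the sets $Qa$ and $aQ$ are closed under filtered meets;
\item[(C3)] whenever $B\subseteq Q$ is filtered and $a=\bw B$ lies in $Qb\cap bQ$ for all $b\in B$, one has $va=\bw_{b\in B}vb$ for all $v\in Q$.
\end{enumerate}
\end{defn}

\begin{thm}\label{nec}
Let $\CQ$ be any quantale. If every cocomplete $\DQ$-category is Yoneda complete, then $\CQ$ is diagonally continuous.
\end{thm}

\begin{proof}
\textbf{Step 1}. (C1) holds. Let $\bbA$ have elements $x_1,x_2,\dots$ of type $1$, with $\bbA(x_n,x_k)=1$ for $n\leq k$ and $0$ otherwise. The sequence $\{\bbA(x_n,-)\}$ is forward Cauchy of type $1$ in $\CP^\dag\bbA$. Let $\zeta$ be a Yoneda limit and $c$ its type. Then $\zeta(x_k)=\liminf_n\bbA(x_n,x_k)=0$ for all $k$, so $\CP^\dag\bbA(\bbA(x_n,-),\zeta)=\top_{1,c}=c\top$ for all $n$. Hence $1=\CP^\dag\bbA(\zeta,\zeta)=c\top$, and $\top=c\top\top\leq c\top=1$.

From now on $\CQ$ is integral. If $\{x_\lam\}$ is forward Cauchy of type $a$ in some $\bbA$, then a Yoneda limit of $\{\bbA(-,x_\lam)\}$ in $\CP\bbA$ is a weight $\phi$ of type $a$ such that
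\begin{equation}\label{rep}
\CP\bbA(\phi,\chi)=\liminf\chi(x_\lam)\quad\text{for every weight }\chi.
\end{equation}
We apply this to nets indexed by a filtered set $B$ with the reverse order.

\textbf{Step 2}. (C2) holds. Let $B\subseteq\sD(a,c)$ be filtered. Take elements $x_b$ $(b\in B)$ of type $a$, with $\bbA(x_b,x_{b'})=a$ for $b\geq b'$ and $0$ otherwise. Then $\chi(x_b)=b$ is a weight of type $c$, and (\ref{rep}) gives $\bw B\in\sD(a,c)$. Now use $\sD(a,1)=Qa$ and $\sD(1,c)=cQ$.

\textbf{Step 3}. (C3) holds. Let $B,a,v$ be as in (C3). We may assume $a\notin B$. Take elements $x_b$ of type $b$ $(b\in B)$, with $\bbA(x_b,x_{b'})=a$ for $b\neq b'$. They form a forward Cauchy net of type $a$, so there is a $\phi$ satisfying (\ref{rep}). In particular $\liminf\phi(x_b)=a$.

Fix $c\in B$. The weight $\phi_c=\bv_{b\neq c}\phi(x_b)\circ\bbA(-,x_b)$ agrees with $\phi$ away from $x_c$, hence on a tail of the net. By (\ref{rep}), $\CP\bbA(\phi,\phi_c)=a$, that is, $\phi\leq\phi_c$. Next, $\chi(x_b)=vb$ is a weight of type $1$, and $\beta=\CP\bbA(\phi,\chi)$ equals $\bw_bvb$. Writing $\beta=wa$, we get
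\[w\phi(x_c)=\beta\circ\phi(x_c)\leq\beta\circ\phi_c(x_c)\leq\bv_{b\neq c}\chi(x_b)\circ\bbA(x_c,x_b)=va.\]
The join over $c$ gives $\beta=wa\leq va$. The reverse inequality is clear.
\end{proof}

For $B$ and $a$ as in (C3), we shall need the equation
\begin{equation}\label{star}
a=\bv_{b\in B}(a\swarrow b)a.
\end{equation}
It is left-right symmetric, because $(a\swarrow b)a=(a\swarrow b)b(b\searrow a)=a(b\searrow a)$.

\begin{lem}\label{filter}
Let $\CQ$ be diagonally continuous.
\begin{enumerate}[(1)]
\item Equation {\rm(\ref{star})} holds for all $B$ and $a$ as in {\rm(C3)}.
\item The meet $e$ of a filter $F$ is idempotent, and $qe=\bw_{u\in F}qu$ for all $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c=\bv_b(a\swarrow b)$. Then $cb\geq a$ for all $b\in B$, so $ca=a$ by (C3).

(2) For $u\in F$, the sets $Fu$ and $uF$ are filtered with meet $e$. So $e\in Qu\cap uQ$ by (C2), and (C3) gives the formula for $qe$. In particular $ue=e$, whence $(e\swarrow u)e=(e\swarrow u)ue=e^2$. By (1), $e=e^2$.
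\end{proof}

\begin{lem}\label{mirror}
Let $\CQ$ be integral, and let $B,a$ be as in {\rm(C3)} and satisfy {\rm(\ref{star})}. If $aQ={\downarrow}a$, then $ar=\bw_{b\in B}br$ for all $r$. If $Qa={\downarrow}a$, then $va=\bw_{b\in B}vb$ for all $v$.
\end{lem}

\begin{proof}
By symmetry it is enough to prove the first claim. The element $\gamma=\bw_bbr$ lies below $a$, hence in $aQ$. So (\ref{star}) gives $\gamma=\bv_b(a\swarrow b)\gamma\leq\bv_b(a\swarrow b)br=ar\leq\gamma$.
\end{proof}

The last lemma supplies flat complete ordered fuzzy sets with few types. The construction is the categorical closure of Hofmann and Stubbe \cite{HS}, taken in the terminal $\DQ$-category.

\begin{lem}\label{closure}
Let $\CQ$ be integral and $T\subseteq Q$. Let $\bbT$ consist of those $c\in Q$ with $c=\bv_{b\in T}\top_{b,c}\circ\top_{c,b}$, where $tc=c$ and $\bbT(c,d)=\top_{c,d}$. Then $\bbT$ contains $T$ and is flat complete.
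\end{lem}

\begin{proof}
The first claim is clear. A flat weight $\phi$ of type $c$ preserves the top coweight of type $c$, so
\[c\leq\bv_{d\in\bbT}\top_{d,c}\circ\top_{c,d}=\bv_{d\in\bbT}\bv_{b\in T}\top_{d,c}\circ\top_{b,d}\circ\top_{d,b}\circ\top_{c,d}\leq\bv_{b\in T}\top_{b,c}\circ\top_{c,b}.\]
Thus $c\in\bbT$. It is a supremum of $\phi$ because $\CP\bbT(\phi,\bbT(-,d))=\top_{c,d}$.
\end{proof}

\section{When is a flat complete ordered fuzzy set Yoneda complete?}

\begin{thm}\label{FY}
Let $\CQ$ be divisible, or commutative and linearly ordered. The following are equivalent:
\begin{enumerate}[(1)]
\item $\CQ$ is diagonally continuous.
\item For each forward Cauchy net $\{x_\lam\}$ of type $a$ in a $\DQ$-category $\bbA$, the map $\liminf\bbA(-,x_\lam)$ is a weight of type $a$ whose suprema are exactly the Yoneda limits of the net.
\item Every flat complete $\DQ$-category is Yoneda complete.
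\item Every cocomplete $\DQ$-category is Yoneda complete.
\end{enumerate}
\end{thm}

The proof rests on a proposition that isolates what is needed of a net. For a forward Cauchy net $\{x_\lam\}$ of type $a$ over an integral quantale, put
\[t_\mu=tx_\mu,\qquad a_\lam=\bw_{\nu\geq\mu\geq\lam}\bbA(x_\mu,x_\nu),\qquad b_\lam=\bv_{\mu\geq\lam}t_\mu.\]
Then $a_\lam$ increases to $a$, $b_\lam$ decreases to $a$, and $a_\lam\leq t_\mu\leq b_\lam$ for $\mu\geq\lam$. Call the net \emph{regular} if:
\begin{enumerate}
\item[(R1)] $\liminf\beta_\mu=\big(\liminf(\beta_\mu\swarrow t_\mu)\big)a$ for every choice of $\beta_\mu\in Qt_\mu$;
\item[(R2)] $\liminf\gamma_\mu\in aQ$ for every choice of $\gamma_\mu\in t_\mu Q$;
\item[(R3)] $\liminf\top_{a,t_\mu}=a$.
\end{enumerate}
The inequality $\geq$ in (R1) always holds, by (\ref{prod}). Nets of type $0$ are regular.

\begin{prop}\label{regular}
Let $\CQ$ be an integral quantale on a frame, with all $Qc$ and $cQ$ closed under non-empty meets. Let $\{x_\lam\}$ be a regular forward Cauchy net of type $a$ in $\bbA$. Then $\phi=\liminf\bbA(-,x_\lam)$ is a flat weight of type $a$, and its suprema are the Yoneda limits of the net. If the net is biCauchy, then $\phi$ is Cauchy and its suprema are bilimits.
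\end{prop}

\begin{proof}
For a weight $\chi$ of type $c$ and a coweight $\psi$ of type $b$, put $L\chi=\liminf\chi(x_\mu)$ and $L\psi=\liminf\psi(x_\mu)$. The sets $cQ$ and $Qb$ are closed under $\liminf$. So $L\chi\in\sD(a,c)$ by (R1), and $L\psi\in\sD(b,a)$ by (R2). By (R1) and (\ref{prod}),
\begin{equation}\label{LL}
L\chi\circ L\psi=\big(\liminf(\chi(x_\mu)\swarrow t_\mu)\big)L\psi\leq\liminf\big(\chi(x_\mu)\circ\psi(x_\mu)\big)\leq\chi\circ\psi.
\end{equation}

\textbf{Step 1}. $\phi$ is a weight and $\phi\circ\psi=L\psi$. We have $\phi(x)=L\bbA(x,-)\in\sD(tx,a)$. If $\psi(x)=(tx)r$, then
\[\phi(x)\circ\psi(x)=\phi(x)r\leq\liminf\big(\bbA(x,x_\mu)\circ\psi(x)\big)\leq L\psi.\]
For $\psi=\bbA(x',-)$ this says that $\phi$ is a weight. In general it says that $\phi\circ\psi\leq L\psi$. Since $\phi(x_\mu)\geq a_\lam$ for $\mu\geq\lam$, we have $L\phi=a$. So (\ref{LL}) with $\chi=\phi$ gives the reverse inequality.

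\textbf{Step 2}. $\phi$ is flat. Binary meets of coweights are computed in $Q$, and $\liminf$ preserves them because $Q$ is a frame. For the top coweight of type $b$, write $\top_{b,a}=ar$. Then $\top_{b,t_\mu}\geq\top_{a,t_\mu}\circ\top_{b,a}=\top_{a,t_\mu}r$, so $\liminf\top_{b,t_\mu}\geq\top_{b,a}$ by (R3).

\textbf{Step 3}. $\CP\bbA(\phi,\chi)=L\chi$. Taking $\psi=\bbA(x,-)$ in (\ref{LL}) gives $L\chi\circ\phi\leq\chi$. Conversely, suppose $\delta=wa\in\sD(a,c)$ satisfies $\delta\circ\phi\leq\chi$. Then $w\phi(x_\mu)\leq\chi(x_\mu)$ for all $\mu$, so $\delta=wL\phi\leq L\chi$. The case $\chi=\bbA(-,y)$ identifies suprema of $\phi$ with Yoneda limits.

\textbf{Step 4}. Let the net be biCauchy. The coweight $\psi(y)=\CP\bbA(\phi,\bbA(-,y))=\liminf\bbA(x_\mu,y)$ satisfies $\psi(y)\circ\phi(x)\leq\bbA(x,y)$ and
\[\phi\circ\psi=L\psi\geq\bv_\lam\bw_{\mu,\nu\geq\lam}\bbA(x_\mu,x_\nu)=a.\]
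So $\phi$ is Cauchy. A Yoneda limit $z$ satisfies $\liminf\bbA(z,x_\nu)=L\psi=a$ and $\liminf\bbA(x_\nu,z)=\bbA(z,z)=a$, so it is a bilimit.
\end{proof}

\begin{lem}\label{regdiv}
Over a divisible, diagonally continuous quantale, every forward Cauchy net is regular.
\end{lem}

\begin{proof}
(R2) and (R3) hold because $aQ={\downarrow}a$ and $\top_{a,t_\mu}=a\wedge t_\mu$. For (R1), put $v=\liminf(\beta_\mu\swarrow t_\mu)$ and $\beta'_\lam=\bw_{\mu\geq\lam}\beta_\mu$. For $\kappa\geq\lam$ we have $\beta'_\lam\swarrow b_\kappa\leq v$, so $\beta'_\lam\leq vb_\kappa$ by divisibility. By (C3), $\beta'_\lam\leq va$.
\end{proof}

\begin{lem}\label{regchain}
Over a commutative, linearly ordered, diagonally continuous quantale, every forward Cauchy net is regular.
\end{lem}

\begin{proof}
By commutativity (R1) implies (R2). It also implies (R3), since $\liminf_\nu\bbA(x_\mu,x_\nu)$ then lies in $\sD(a,t_\mu)$ and is above $a_\mu$. So we prove (R1), assuming $a>0$. By Lemma \ref{filter}, the filter $\{u\mid ua=a\}$ has a least element $e$, which is a non-zero idempotent. Note that every non-empty subset of $Q$ is filtered.

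\textbf{Step 1}. If $u<e$, then eventually $ub_\lam<a_\lam$.

It suffices to find one $\lam$ with $ub_\lam<a$. Suppose there is none. Every $b>a$ lies above some $b_\lam$, so $ub\geq a$ for all $b>a$. By (C2), $Qb_\lam$ has a least element $c_\lam\geq a$. If $c_\lam=a$ eventually, then (C3) gives $ua=\bw ub_\lam\geq a$, contrary to $u<e$.

So $c_\lam>a$ for cofinally many $\lam$. For these $\lam$, minimality gives $uc_\lam=c_\lam$. By Lemma \ref{filter}, $f=\bw_nu^n$ is idempotent and $fc_\lam=c_\lam$. These $c_\lam$ have meet $a$, so $a\in Qf$ by (C2). Then $a=fa\leq ua$, again a contradiction.

\textbf{Step 2}. The elements $e_\lam=e\wedge(b_\lam\ra a_\lam)$ increase to $e$.

If $e=\bv_{u<e}u$, this follows from Step 1. Otherwise $e$ has a predecessor $m$, and we choose $\lam$ with $mb_\lam<a_\lam$. For $\nu\geq\mu\geq\lam$, write $\bbA(x_\mu,x_\nu)=st_\mu=s't_\nu$. Then $s,s'>m$, so $es=es'=e$, and
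\[et_\mu=e\bbA(x_\mu,x_\nu)=et_\nu.\]
Thus $et_\mu$ is constant for $\mu\geq\lam$. Its value is $eb_\lam$, and it lies below $a_\lam$. So $e_\lam=e$.

Now let $\beta_\mu\in Qt_\mu$ be given. Put $v_\mu=t_\mu\ra\beta_\mu$, so that $\beta_\mu=v_\mu t_\mu$, and put $\beta=\liminf\beta_\mu$ and $v=\liminf v_\mu$.

\textbf{Step 3}. $e\beta=\beta$.

Suppose $e\beta<\beta$, so that $\beta\notin Qe$. Since $\beta\leq a\in Qe$, there is a least $q\in Qe$ above $\beta$. We have $q>\beta$, and every element of $Qe$ smaller than $q$ is at most $e\beta$. The set $J=\{\mu\mid e\beta<\beta_\mu<q\}$ is cofinal. As $q=\bv e_\lam q$ and $e_\lam q\in Qe$, we can fix $\lam$ with $e_\lam q=q$.

For $\mu\in J$ with $\mu\geq\lam$ we have $e_\lam(v_\mu eb_\lam)\leq v_\mu a_\lam\leq\beta_\mu<q$. Hence $v_\mu eb_\lam<q$, and therefore
\begin{equation}\label{gap}
v_\mu eb_\lam\leq e\beta<v_\mu t_\mu.
\end{equation}
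So $eb_\lam<t_\mu$ for cofinally many $\mu$, which gives $eb_\lam\leq a$. Consequently $eb_\kappa=a$ for all $\kappa\geq\lam$, and (C3) applies to $\{b_\kappa\mid\kappa\geq\lam\}$. For $w=\bv\{v_\mu\mid\mu\in J,\ \mu\geq\lam\}$ it gives $wa=\bw_\kappa wb_\kappa\geq\beta$. But $wa\leq e\beta$ by (\ref{gap}), a contradiction.

\textbf{Step 4}. $\beta\leq va$.

Fix $\lam$. By (C2), $\bw_{\mu\geq\lam}v_\mu e_\lam b_\lam=wb_\lam$ for some $w$. For $\mu\geq\lam$ we have $wt_\mu\leq wb_\lam\leq v_\mu a_\lam\leq\beta_\mu$, so $w\leq v$. Hence
\[va\geq we_\lam b_\lam\geq e_\lam^2\bw_{\mu\geq\lam}\beta_\mu.\]
The join over $\lam$ gives $va\geq e^2\beta=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FY}]
By Proposition \ref{regular} and Lemmas \ref{regdiv} and \ref{regchain}, (1) implies (2) and (3). Each of these implies (4), and (4) implies (1) by Theorem \ref{nec}.
\end{proof}

For divisible quantales the criterion takes simpler forms.

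\begin{thm}\label{div}
For a divisible quantale $\CQ$, the conditions of Theorem \ref{FY} are equivalent to each of the following:
\begin{enumerate}
\item[\rm(5)] The multiplication preserves filtered meets in each variable.
\item[\rm(6)] Every Cauchy complete $\DQ$-category is bicomplete.
\end{enumerate}
If $\CQ$ is also commutative, they are equivalent to:
\begin{enumerate}
\item[\rm(7)] The meet of every filter of $\CQ$ is idempotent.
\end{enumerate}
\end{thm}

\begin{proof}
Here (C1) and (C2) are automatic, and every filtered set satisfies the hypothesis of (C3). By Lemmas \ref{filter} and \ref{mirror}, both (1) and (5) are equivalent to the validity of (\ref{star}) for every filtered set $B$ with meet $a$. Condition (1) implies (6) by Proposition \ref{regular} and Lemma \ref{regdiv}, and it implies (7) by Lemma \ref{filter}. It remains to derive (\ref{star}) from (6) and from (7).

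Assume (6), and form $\bbT$ as in Lemma \ref{closure} with $T=B$. It is Cauchy complete. Since $\top_{b,c}=b\wedge c$, the set $B$ is a biCauchy net of type $a$ in $\bbT$. The existence of a bilimit gives $a\in\bbT$, which is (\ref{star}).

Assume (7), and write $\neg x=x\ra a$. The set $H=\{h\geq a\mid\neg h=a\}$ is an upper set containing $1$. For $h,h'\in H$ we have $hh'\geq ha=h(\neg h)=a$ and $\neg(hh')=h\ra\neg h'=a$. So $H$ is a filter, and its meet $e\geq a$ is idempotent.

For $x\geq a$, the element $h=\neg\neg x\ra x$ lies in $H$. This is a form of the Glivenko identity for hoops \cite{CT}, and we include the argument. From $\neg x\leq h$ we get $\neg h\leq\neg\neg x$, so $\neg h=r(\neg\neg x)$ for some $r$. Then $rx=r(\neg\neg x)h\leq a$. Hence $r\leq\neg x$ and $\neg h\leq a$, as required.

It follows that $e(\neg\neg x)\leq x$ for all $x\geq a$. Put $c=\bv_{b\in B}\neg b\geq a$. For all $b\in B$ we have $e(\neg c)\leq e(\neg\neg b)\leq b$, so $e\leq\neg\neg c$. Therefore $e=e^2\leq e(\neg\neg c)\leq c$. Since $a\in Qe$, we get $ca\geq ea=a$, which is (\ref{star}).
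\end{proof}

Every frame satisfies (7), which settles the case left open at the end of \cite{LLZ}. Every complete MV-algebra satisfies (5), see \cite{Hoehle}. That multiplication can fail to preserve meets in a complete BL-chain is known from first-order fuzzy logic \cite{HM}. Any such chain gives a negative answer to the question on BL-algebras.

\begin{exmp}\label{BL}
Let $Q=\{0<c<\dots<m^2<m<m^0=1\}$, with $m^im^j=m^{i+j}$, $m^ic=cm^i=c$ and $c^2=0$. This is a complete BL-chain. The filter $\{m^i\mid i\geq0\}$ has the non-idempotent meet $c$, so (1)--(7) all fail. Concretely, $Q\setminus\{c\}$ with $\bbT(x,y)=x\wedge y$ is flat complete by Lemma \ref{closure}. The biCauchy sequence $\{m^i\}$ has type $c$, so it has neither a Yoneda limit nor a bilimit.
\end{exmp}

In the next theorem nothing is assumed about commutativity, continuity or the position of the unit.

\begin{thm}\label{interval}
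Let $\CQ$ be a quantale with underlying lattice $[0,1]$. Every flat complete $\DQ$-category is Yoneda complete if and only if $\&$ is a continuous t-norm.
\end{thm}

\begin{proof}
\textbf{Sufficiency} is \cite[Theorem 6.1]{LLZ}, and is also contained in Theorem \ref{div}.

\textbf{Necessity}. By Theorem \ref{nec}, $\CQ$ is diagonally continuous. We first show that $xQ={\downarrow}x$ for all $x$. Suppose $y<x$ and $y\notin xQ$. By (C2) there is a least $q\in xQ$ above $y$, and $q>y$. By Lemma \ref{filter}, the filter $\{u\mid qu=q\}$ has a least element $e>0$. For $u<e$, the element $qu\in xQ$ is smaller than $q$, hence smaller than $y$. So $q=qe=\bv_{u<e}qu\leq y$, a contradiction.

Lemmas \ref{filter} and \ref{mirror} now show that $\CQ$ with the reversed multiplication is diagonally continuous too. The same argument gives $Qx={\downarrow}x$. Hence $\CQ$ is divisible.
\end{proof}

Commutativity cannot be removed from the linearly ordered case of Theorem \ref{FY}.

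\begin{exmp}\label{noncomm}
Let $Q=\{0<s_\infty<\dots<s_2<s_1<u_\infty<\dots<u_2<u_1=1\}$, with
\[u_iu_j=u_{\max\{i,j\}},\qquad u_is_j=s_{\max\{i,j\}},\qquad s_ju_i=s_j,\qquad s_is_j=0.\]
The multiplication preserves joins and non-empty meets, so this is a diagonally continuous quantale. Form $\bbT$ with $T=\{s_n\mid n<\infty\}$. Since $\top_{s_n,s_k}=s_k$ for $n\leq k$, the sequence $\{s_n\}$ is forward Cauchy of type $s_\infty$. But $\sD(s_\infty,s_n)=\{0\}$ for finite $n$, so $s_\infty\notin\bbT$. Thus $\bbT$ is flat complete and not Yoneda complete.
\end{exmp}

\section{When is a Yoneda complete ordered fuzzy set flat complete?}

A flat complete ordered fuzzy set has an isolated element, so, as in \cite{LLZ}, we assume that one is present.

\begin{thm}\label{YF}
Let $\CQ$ be divisible or prelinear. The following are equivalent, where {\rm(2)--(4)} refer to all $\DQ$-categories with an isolated element:
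\begin{enumerate}[(1)]
\item $Q$ is a chain and every idempotent arrow of $\DQ$ is trivial.
\item Yoneda completeness implies flat completeness.
\item Yoneda completeness implies Cauchy completeness.
\item Bicompleteness implies Cauchy completeness.
\end{enumerate}
For divisible $\CQ$, condition {\rm(1)} holds if and only if $Q$ is a chain with no idempotent elements besides $0$ and $1$.
\end{thm}

Since $\top$ is an idempotent in $\sD(1,1)$, a quantale is integral whenever all idempotent arrows are trivial. We begin with a necessary condition that is valid in general. It extends the two-element counterexample in \cite[Theorem 7.1]{LLZ}.

\begin{lem}\label{necYF}
Let $\CQ$ be any quantale satisfying {\rm(3)} or {\rm(4)}. Then every idempotent arrow is trivial, and every $a\neq0$ is join-irreducible in $\sD(a,a)$.
\end{lem}

\begin{proof}
Suppose finitely many arrows $p_i\in\sD(b_i,a)$ and $q_i\in\sD(a,b_i)$ satisfy $\bv p_i\circ q_i=a$. Let $\bbA$ consist of an isolated element and elements $x_i$ of type $b_i$, with
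\[\bbA(x_i,x_j)=q_j\circ p_i\quad(i\neq j),\qquad\bbA(x_i,x_i)=b_i\vee(q_i\circ p_i).\]
Then $\phi(x_i)=p_i$ defines a Cauchy weight of type $a$, with left adjoint $\psi(x_i)=q_i$. An order convergent net with finitely many values is eventually constant. So if the values $\bbA(x,x)$ are pairwise distinct, every forward Cauchy net is eventually constant, and $\bbA$ is Yoneda complete and bicomplete. In that case $\phi$ has a supremum, so $a$ is $0$ or one of the $b_i$.

If $e\neq0$ is idempotent in $\sD(b,b)$, take a single pair with $b_1=b$ and $a=p_1=q_1=e$. This gives $e=b$. Thus all idempotent arrows are trivial and $\CQ$ is integral. If $a=b_1\vee b_2$ with $b_1,b_2\in\sD(a,a)\setminus\{a\}$, taking $p_i=q_i=b_i$ gives a contradiction.
\end{proof}

In the next two lemmas we assume condition (1) of Theorem \ref{YF} and fix $a>0$. Let $a^-$ be the join of $\sD(a,a)\setminus\{a\}$, and put
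\[U=\sD(a,a)\setminus\{a\}\ \text{ if }a^-=a,\qquad U=\{a\}\ \text{ if }a^-<a.\]
Then $\bv U=a$. For each $u\in U$, the element $u^-=u\wedge a^-$ is smaller than $a$, and every element of $\sD(a,a)$ greater than $u^-$ is at least $u$.

\begin{lem}\label{types}
Let $p_\lam\in\sD(c_\lam,a)$ and $q_\lam\in\sD(a,c_\lam)$ be nets with $\liminf p_\lam\circ q_\lam=a$.
\begin{enumerate}[(1)]
\item The net $\{c_\lam\}$ order converges to $a$.
\item If $\alpha_\lam\in\sD(c_\lam,a)\cup\sD(a,c_\lam)$ and $\liminf\alpha_\lam=a$, then for each $u\in U$ eventually $\alpha_\lam\geq u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $\liminf c_\lam\geq a$. Suppose $\limsup c_\lam>a$. Then there are $c>a$ and a cofinal set $J$ with $c\leq c_\lam$ for $\lam\in J$. Write $p_\lam=v_\lam c_\lam$ and $q_\lam=c_\lam r_\lam$, and put $v=\bv_Jv_\lam$ and $r=\bv_Jr_\lam$. Then $vc\leq a$, while
\[vc\geq va\geq\bv_Jv_\lam q_\lam=\bv_Jp_\lam\circ q_\lam=a.\]
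So $vc=va=a$, and symmetrically $cr=a$. Hence $a$ is a non-trivial idempotent in $\sD(c,c)$, a contradiction.

(2) This is clear if $u<a$. If $u=a$, then eventually $p_\lam\circ q_\lam=a$. For these $\lam$, part (1) applied to a constant net gives $c_\lam=a$. So eventually $\alpha_\lam\in\sD(a,a)$ and $\alpha_\lam>a^-$, that is, $\alpha_\lam=a$.
\end{proof}

\begin{lem}\label{approx}
Let $\phi$ be a flat weight of type $a$ on $\bbA$. Put $\tau(y)=\top_{a,ty}$ and $\ep(y)=\phi(y)\circ\tau(y)$. Given $w<a$ and finitely many pairs $(x_i,w_i)$ with $w_i<\phi(x_i)$, there is a $y$ such that
\[\ep(y)>w\qquad\text{and}\qquad\phi(y)\circ\bbA(x_i,y)>w_i\ \text{ for all }i.\]
\end{lem}

\begin{proof}
\textbf{Step 1}. For each $d<a$, the weight $\gamma=\bv_{\ep(y)>d}\phi(y)\circ\bbA(-,y)$ equals $\phi$.

Certainly $\gamma\leq\phi$. Put $N=\{x\mid\gamma(x)<\phi(x)\}$ and $s=\bv_{x\in N}\ep(x)\in\sD(a,a)$. Then $s\leq d$. Let $x\in N$. Since $\phi\circ\tau=a$, the map $\phi\circ-$ sends both $\bbA(x,-)$ and $\tau\circ\phi(x)$ to $\phi(x)$. By flatness,
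\[\phi(x)=\bv_y\phi(y)\circ\big(\bbA(x,y)\wedge(\tau(y)\circ\phi(x))\big).\]
The terms with $y\notin N$ lie below $\gamma(y)\circ\bbA(x,y)\leq\gamma(x)$, and the others lie below $s\circ\phi(x)$. As $Q$ is a chain, $\phi(x)\leq s\circ\phi(x)$. Composing with $\tau(x)$ and joining over $N$ gives $s\leq s\circ s$. So $s<a$ is idempotent, hence $s=0$. Then $\phi$ vanishes on $N$, so $N$ is empty.

\textbf{Step 2}. Choose $u\in U$ with $u>w$ and $u\circ\phi(x_i)>w_i$ for all $i$. By Step 1 there are $z_i$ with
\[\ep(z_i)>u^-\qquad\text{and}\qquad u\circ\phi(z_i)\circ\bbA(x_i,z_i)>w_i.\]
Let $\theta$ be the meet of the coweights $\tau$ and $\bbA(z_i,-)\circ\tau(z_i)$, all of type $a$. By flatness, $\phi\circ\theta=a\wedge\bw_i\ep(z_i)>u^-$. So $\phi(y)\circ\theta(y)\geq u$ for some $y$. Then $\ep(y)\geq u>w$. Since $\tau(z_i)\circ\phi(z_i)$ is below the identity of $tz_i$,
\begin{align*}
\phi(y)\circ\bbA(x_i,y)&\geq\phi(y)\circ\bbA(z_i,y)\circ\tau(z_i)\circ\phi(z_i)\circ\bbA(x_i,z_i)\\
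&\geq u\circ\phi(z_i)\circ\bbA(x_i,z_i)>w_i.\qedhere
\end{align*}
\end{proof}

The directed set in the following proof takes the place of the formal balls used in \cite{LLZ,Vickers}.

\begin{proof}[Proof of Theorem \ref{YF}]
$(2)\Rightarrow(3)$ holds because Cauchy weights are flat.

$(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$. By Lemma \ref{necYF}, only linearity needs proof. If $\CQ$ is divisible, any $b,c$ lie in $\sD(b\vee c,b\vee c)$, so they are comparable. If $\CQ$ is prelinear, use $1=(b\searrow c)\vee(c\searrow b)$ and the join-irreducibility of $1$.

$(1)\Rightarrow(2)$. Let $\phi$ be a flat weight of type $a$ on a Yoneda complete $\bbA$. The isolated element deals with $a=0$, so let $a>0$. Consider the pairs $\lam=(E_\lam,w_\lam)$, where $w_\lam<a$ and $E_\lam$ is a finite set of pairs $(x,w)$ with $w<\phi(x)$. For each $\lam$ choose $y_\lam$ by Lemma \ref{approx}. Note that $w_\lam<\ep(y_\lam)\leq\phi(y_\lam)$. Declare $\mu\leq\nu$ if $\mu=\nu$, or if
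\[E_\mu\cup\{(y_\mu,w_\mu)\}\subseteq E_\nu\quad\text{and}\quad w_\mu\leq w_\nu.\]
This order is directed. By construction, $\bbA(y_\mu,y_\nu)>w_\mu$ for $\mu\leq\nu$, and
\[\liminf\ep(y_\lam)=\liminf\phi(y_\lam)=a,\qquad\liminf\big(\phi(y_\lam)\circ\bbA(x,y_\lam)\big)=\phi(x).\]
By Lemma \ref{types}(1), the types $ty_\lam$ order converge to $a$. So $\{y_\lam\}$ is forward Cauchy of type $a$. Let $z$ be a Yoneda limit.

We have $\liminf\bbA(y_\lam,z)=a$. By Lemma \ref{types}(2), for each $u\in U$ eventually $\bbA(y_\lam,z)\geq u\geq u\circ\phi(y_\lam)$. Hence eventually $\bbA(x,z)\geq u\circ\phi(y_\lam)\circ\bbA(x,y_\lam)$. Joining over a tail and then over $u$ gives $\phi\leq\bbA(-,z)$. Therefore $\bbA(z,y)\leq\CP\bbA(\phi,\bbA(-,y))$ for all $y$.

Conversely, write $\CP\bbA(\phi,\bbA(-,y))=va$. Then $v\phi(y_\lam)\leq\bbA(y_\lam,y)$, so $va\leq\liminf\bbA(y_\lam,y)=\bbA(z,y)$. Thus $z$ is a supremum of $\phi$.

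$(1)\Rightarrow(4)$. Let $\phi$ be a Cauchy weight of type $a>0$ on a bicomplete $\bbA$, with left adjoint $\psi$. For each $w<a$ choose $y_w$ with $\phi(y_w)\circ\psi(y_w)>w$. This is a net indexed by $\{w\mid w<a\}$. For $u\in U$ and all large $w,w'$,
\[\bbA(y_w,y_{w'})\geq\psi(y_{w'})\circ\phi(y_w)\geq\phi(y_{w'})\circ\psi(y_{w'})\circ\phi(y_w)\circ\psi(y_w)\geq u\circ u.\]
Since $\bv_{u\in U}u\circ u=a$, Lemma \ref{types}(1) shows that the net is biCauchy of type $a$. Let $z$ be a bilimit. By Lemma \ref{types}(2), eventually $\bbA(z,y_w)\geq u\geq\psi(y_w)\circ u$, so $\phi(z)\geq\phi(y_w)\circ\bbA(z,y_w)\geq u\circ u$. Hence $\phi(z)=a$, and symmetrically $\psi(z)=a$. Then
\[\bbA(x,z)=\phi(z)\circ\bbA(x,z)\leq\phi(x)=\psi(z)\circ\phi(x)\leq\bbA(x,z).\]
So $\phi=\bbA(-,z)$, and $z$ is its supremum.

For the last assertion, note that the idempotent elements of $\CQ$ are the idempotents of $\sD(1,1)$. Conversely, let $\CQ$ be a divisible chain whose only idempotent elements are $0$ and $1$. Suppose $e\in\sD(b,b)$ is a non-trivial idempotent. Then $u=e\swarrow b$ satisfies $u<1$ and $ub=ue=e$. The powers $u^n$ decrease strictly to some $d\geq e$. If $r>d$, then $r\geq u^n$ for some $n$, so $ur>d$. Thus $ur\leq d$ implies $r\leq d$. This gives $b\leq d$, and it gives $ud=d$ because $d\in uQ$. As $b\in dQ$, we obtain $e=ub=b$, a contradiction.
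\end{proof}

\begin{exmp}
Yoneda completeness can be strictly stronger than flat completeness for ordered fuzzy sets with an isolated element. This happens over the BL-chain of Example \ref{BL}, which satisfies (1). It also happens on $[0,1]$. Order $\mathbb{N}\times[0,\infty)$ lexicographically, add a top $\infty$, reverse the order, and take addition as multiplication. The result is a cancellative left continuous t-norm that is not continuous (cf.\ \cite{Hajek2}). Cancellation gives (1), and Theorem \ref{interval} applies.
\end{exmp}

For general quantales, conditions (2) and (3) are no longer equivalent.

\begin{exmp}\label{plane}
Let $Q=\{(0,0),(\infty,\infty)\}\cup\{(i,j)\in\mathbb{N}^2\mid i\geq1\}$, with addition and the reverse of the product order. Joins are coordinatewise minima, and binary meets are coordinatewise maxima. This quantale is commutative, integral and distributive.

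Let $\phi$ be a Cauchy weight of finite type $a$, with left adjoint $\psi$. The set $\sD(a,a)\setminus\{a\}$ has the largest element $a+(1,0)$, so $\phi(x)\circ\psi(x)=a$ for some $x$. Then $\phi(x)=\psi(x)=a$, and $tx=a$ by cancellation. So $\phi=\bbA(-,x)$. Hence (3) and (4) hold.

Now let $\bbA$ consist of an isolated element and two elements $x,y$ of type $(0,0)$, with $\bbA(x,y)=(1,0)$ and $\bbA(y,x)=(1,1)$. Forward Cauchy nets are eventually constant, so $\bbA$ is Yoneda complete. Define a weight of type $(0,0)$ by $\phi(x)=(0,0)$ and $\phi(y)=(1,0)$. Any coweight $\psi$ satisfies $\psi(x)_1\leq\psi(y)_1+1$ and $\psi(y)_2\leq\psi(x)_2$ in the usual order of numbers. Therefore
\[\phi\circ\psi=\min\{\psi(x),\psi(y)+(1,0)\}=(\psi(x)_1,\psi(y)_2).\]
This expression preserves coordinatewise maxima and sends the top coweight of type $b$ to $b$. So $\phi$ is flat. It lies below neither $\bbA(-,x)$ nor $\bbA(-,y)$, so it has no supremum. Thus (2) fails.
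\end{exmp}

\section{When do the two kinds of completeness agree?}

\begin{thm}\label{both}
Let $\CQ$ be divisible or prelinear. Flat completeness and Yoneda completeness agree for all $\DQ$-categories with an isolated element if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\CQ$ is isomorphic to $[0,1]$ with the {\L}ukasiewicz or the product t-norm.
\item[\rm(b)] $\CQ$ is an integral chain satisfying {\rm(C2)}, the unit has a predecessor $m$, and
\[\bw_{b\in B}(mb\wedge bm)<\bw B\]
for every non-empty $B\subseteq Q$ with $\bw B>0$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Necessity}. By Theorems \ref{nec} and \ref{YF}, $\CQ$ is a diagonally continuous chain whose only idempotent elements are $0$ and $1$. By Lemma \ref{filter},
\begin{equation}\label{arch}
\bw_nu^n=0\quad\text{for all }u<1.
\end{equation}

\textbf{Case 1}. The unit has no predecessor. Then $\bv_{u<1}u^2=1$, so we can choose $0<u_n<1$ with $u_n\leq u_{n+1}^2$. Their join is a non-zero idempotent, hence is $1$. Given $x<y$, choose $n$ with $u_ny>x$, and let $k$ be least with $u_n^k<y$. Then $x<u_ny\leq u_n^k<y$. So the complete chain $Q$ has a countable order-dense subset and is isomorphic to $[0,1]$. By Theorem \ref{interval}, the multiplication is a continuous t-norm, and (a) follows.

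\textbf{Case 2}. The unit has a predecessor $m$. Suppose $a=\bw B>0$ and $mb,bm\geq a$ for all $b\in B$. Then the same inequalities hold for all $b>a$. Since $ma<a$ by (\ref{arch}), we have $a\notin B$. For $b\in B$, let $k\geq0$ be greatest with $m^kb>a$. Then $m^{k+1}b=a$. So $a\in Qb$, and likewise $a\in bQ$. Now (C3) gives $ma=\bw_bmb\geq a$, a contradiction. Thus (b) holds.

\textbf{Sufficiency}. Case (a) is the result of \cite{LLZ}, so assume (b). Taking $B=\{m^n\}$ gives (\ref{arch}). An idempotent $e=ub\neq0$ in $\sD(b,b)$ satisfies $ue=e$, so $u=1$ and $e=b$. By Theorem \ref{YF}, Yoneda completeness implies flat completeness.

For the converse we use Proposition \ref{regular}. By (C2), a forward Cauchy net whose types are eventually constant is regular. We show that every forward Cauchy net of type $a>0$ is of this kind. With the notation of Section 4, choose $\lam$ such that $am<a_\lam$ and $mb_\lam\wedge b_\lam m<a_\lam$. Let $\nu\geq\mu\geq\lam$.

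If $mb_\lam<a_\lam$, then $\bbA(x_\mu,x_\nu)\in Qt_\mu$ must equal $t_\mu$, so $t_\mu\in t_\nu Q$. The types thus increase to $a$. A strict increase $t_\mu<t_\nu$ would give $t_\mu\leq t_\nu m\leq am<a_\lam$, which is impossible.

If $b_\lam m<a_\lam$, then likewise $t_\nu=\bbA(x_\mu,x_\nu)\in Qt_\mu$. The types decrease to $a$, and each strict decrease satisfies $t_\nu\leq mt_\mu$. If they were not eventually constant, we would have $a\leq\bw m^n=0$.
\end{proof}

\begin{cor}\label{list}
Up to isomorphism, the divisible quantales over which the two kinds of completeness agree are the {\L}ukasiewicz t-norm, the product t-norm, the finite {\L}ukasiewicz chains, and $((\mathbb{N}\cup\{\infty\})^{\rm op},+,0)$. Among all quantales on $[0,1]$, only the first two have this property.
\end{cor}

\begin{proof}
Let $\CQ$ be divisible and satisfy (b). For $x>0$, let $k$ be greatest with $x\leq m^k$. Then $x=um^k$ with $u\not\leq m$, so $x=m^k$. Thus $Q$ consists of $0$ and the powers of $m$, which decrease strictly unless they have reached $0$. This gives the last two entries of the list. They do satisfy (b), because in them every set with non-zero meet is finite. Finally, no quantale on $[0,1]$ satisfies (b).
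\end{proof}

\section{Concluding remarks}

For a commutative divisible quantale, and in particular for a complete BL-algebra, both implications are decided by idempotents:
\begin{enumerate}[(1)]
\item Flat completeness implies Yoneda completeness if and only if every filter has an idempotent meet.
\item In the presence of an isolated element, the converse holds if and only if the quantale is a chain whose only idempotents are $0$ and $1$.
\end{enumerate}
The same two conditions govern Cauchy completeness and bicompleteness. Continuous t-norms always satisfy the first condition and are linearly ordered, which is why only the absence of idempotents appears in \cite{LLZ}.

We have not obtained criteria for arbitrary quantales. Theorem \ref{nec} and Lemma \ref{necYF} give necessary conditions in full generality, but Examples \ref{noncomm} and \ref{plane} show that these are not sufficient. The nearest case not covered is the following.

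\begin{ques}
Let $\CQ$ be a diagonally continuous complete MTL-algebra whose underlying lattice is a frame. Is every flat complete $\DQ$-category Yoneda complete?
\end{ques}

\end{document}
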